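\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\db}{\bar\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Hypercontractivity in weighted Bergman spaces]{Hypercontractivity in weighted Bergman spaces by induction on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that $f(z)\mapsto f(\sqrt{p/q}\,z)$ is a contraction from $A^p_\alpha$ to $A^q_\alpha$ for every $\alpha>1$. Melentijevi\'c deduced this for $q\ge2$ from Kulikov's inequality, and obtained smaller radii for $q<2$. Our proof, an induction on the degree of a polynomial, is self-contained and gives the sharp radius for all $0<p<q<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Janson \cite{J} asked when a dilation contracts one space of analytic functions into another with a larger exponent. For $\alpha>1$ let
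\[
dA_\alpha(z)=\frac{\alpha-1}{\pi}(1-|z|^2)^{\alpha-2}\,dA(z)
\]
be the standard probability measure on the unit disk $\D$. Let $\|\cdot\|_{p,\alpha}$ be the (quasi)norm of $L^p(dA_\alpha)$, and let $A^p_\alpha$ consist of the analytic functions for which it is finite. Given $0<p<q<\infty$, the problem is to find the $r\in[0,1]$ such that
\begin{equation}\label{main}
\|f(r\,\cdot)\|_{q,\alpha}\le\|f\|_{p,\alpha}\qquad\text{for all } f\in A^p_\alpha .
\end{equation}
Since $\|1+\varepsilon z\|_{p,\alpha}=1+\frac{p}{4\alpha}\varepsilon^2+o(\varepsilon^2)$, it is necessary that $r^2\le p/q$.

This condition was shown to be sufficient for Hardy spaces by Weissler \cite{W}, for $\alpha=3/2$ in \cite{J}, and for $2\alpha\in\mathbb N$ by Bayart, Brevig, Haimi, Ortega-Cerd\`a and Perfekt \cite{BBHOP}, who used an inequality of Beckner \cite{B}. The closest work to ours is that of Melentijevi\'c \cite{M}. For every $\alpha>1$ he reached $r^2=p/q$ when $q\ge2$ or $f$ has no zeros, and $r^2=\max\{\frac p2,\frac{p\alpha-p}{q\alpha-p}\}$ in the remaining case. His proof combines a convexity property of integral means with Kulikov's theorem \cite{K}, which in turn rests on a study of level sets and on the hyperbolic isoperimetric inequality. He also reports a similar result of Llinares and Mas, whose proof we have not seen. See \cite{WZ} for two different weights and $q\ge2$, again through Kulikov's theorem, and \cite{BKKK} for other radial weights.

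We use only integration by parts, Jensen's inequality and the maximum principle, and we treat all exponents at once.

\begin{theorem}\label{t1}
Let $\alpha>1$ and $0<p<q<\infty$. Then \eqref{main} holds whenever $r^2\le p/q$.
\end{theorem}

This contains every part of \cite[Theorem 1]{M}, because $\frac p2$ and $\frac{p\alpha-p}{q\alpha-p}$ are less than $\frac pq$ when $p<q<2$. To our knowledge the sharp radius is new for $q<2$ and $2\alpha\notin\mathbb N$. We derive it from a logarithmic Sobolev inequality. Write $E=z\partial+\bar z\db$, where $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$, and
\[
\Ent_\alpha(g)=\int g\log g\,dA_\alpha-\int g\,dA_\alpha\cdot\log\int g\,dA_\alpha .
\]

\begin{theorem}\label{t2}
Let $\alpha>1$. If $g$ is smooth and positive near $\overline\D$ and $\log g$ is subharmonic, then
\[
\Ent_\alpha(g)\le\frac12\int Eg\,dA_\alpha .
\]
\end{theorem}

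\section{The method and the proof of the main result}

We differentiate the entropy of $|v|^2$ along a heat flow and bound the result by the entropies of $|\partial v|^2$ and $|\db v|^2$, with $\alpha+1$ in place of $\alpha$. If $v$ is a polynomial, its derivatives have lower degree, so we can argue by induction. Following the entropy along a flow is the method of Bakry and \'Emery \cite{BE}; here the induction takes the place of their curvature condition. The passage from Theorem~\ref{t2} to Theorem~\ref{t1} is Gross's argument \cite{G1}. The comparison of a Dirichlet form with the operator $E$ goes back to \cite{G2}, and the use of log-subharmonic functions in this context to \cite{GKL}.

We first recall the classical disk polynomials (see \cite{Wu}), with proofs. A \emph{polynomial} is a complex polynomial in $z$ and $\bar z$. The inner product and norm of $L^2(dA_\alpha)$ are $\langle\cdot,\cdot\rangle_\alpha$ and $\|\cdot\|_\alpha$. Put
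\[
w=1-|z|^2,\qquad L_\alpha=\frac{2w}{\alpha-1}\,\partial\db-E,
\]
and note that $w\,dA_\alpha=\frac{\alpha-1}{\alpha}\,dA_{\alpha+1}$. For $v,\varphi$ smooth on $\overline\D$, the identity $\int_\D\partial(w^{\alpha-1}v\bar\varphi)\,dA=0$ reads
\begin{equation}\label{parts}
\frac1\alpha\langle\partial v,\varphi\rangle_{\alpha+1}
=\Big\langle v,\;z\varphi-\frac{w}{\alpha-1}\db\varphi\Big\rangle_\alpha .
\end{equation}
The same holds with $(\partial,z)$ and $(\db,\bar z)$ interchanged. Adding the two versions, with $\partial\varphi$ and $\db\varphi$ in place of $\varphi$, shows that $L_\alpha$ is symmetric and
\begin{equation}\label{form}
-\langle L_\alpha v,\varphi\rangle_\alpha
=\frac1\alpha\Big(\langle\partial v,\partial\varphi\rangle_{\alpha+1}+\langle\db v,\db\varphi\rangle_{\alpha+1}\Big).
\end{equation}

Let $R^\alpha_{jk}$ be $z^j\bar z^k$ minus its orthogonal projection in $L^2(dA_\alpha)$ onto the polynomials of degree less than $j+k$. The $R^\alpha_{jk}$ form an orthogonal basis of the polynomials, those of equal degree being orthogonal by rotation invariance. With $\lambda_{jk}=j+k+\frac{2jk}{\alpha-1}$ we have
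\begin{equation}\label{shift}
L_\alpha R^\alpha_{jk}=-\lambda_{jk}R^\alpha_{jk},\qquad
\partial R^\alpha_{jk}=jR^{\alpha+1}_{j-1,k},\qquad
\db R^\alpha_{jk}=kR^{\alpha+1}_{j,k-1}.
\end{equation}
Indeed, in each equation the top-order terms agree, and both sides are orthogonal to all polynomials of lower degree, by the symmetry of $L_\alpha$ or by \eqref{parts}.

Given $\alpha$, we expand a polynomial as $v=\sum v_{jk}$ with $v_{jk}\in\mathbb C R^\alpha_{jk}$, and put
\[
v_t=e^{tL_\alpha}v=\sum e^{-\lambda_{jk}t}v_{jk}.
\]
As $t\to\infty$, $v_t$ tends uniformly to a constant, so $\Ent_\alpha(|v_t|^2)\to0$.

\begin{lemma}\label{l1}
Let $\alpha>1$, let $c,c'>1$ satisfy $\frac1c+\frac1{c'}=1$, and let $v\ne0$ be a polynomial. Put $\ell_t=\log\big(\|v_t\|^2_{\alpha+1}/\|v_t\|_\alpha^2\big)$. Then
\begin{align*}
-\frac\alpha2\,\frac{d}{dt}\Ent_\alpha(|v_t|^2)
\le{}&\Ent_{\alpha+1}(|\partial v_t|^2)+(c+\ell_t)\|\partial v_t\|_{\alpha+1}^2\\
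&+\Ent_{\alpha+1}(|\db v_t|^2)+(c'+\ell_t)\|\db v_t\|_{\alpha+1}^2 .
\end{align*}
\end{lemma}

\begin{proof}
We drop the index $t$ and put $H=(|v|^2+\varepsilon)/\|v\|_\alpha^2$. The left side is the limit, as $\varepsilon\downarrow0$, of $-\alpha\Re\langle L_\alpha v,v\log H\rangle_\alpha$. By \eqref{form} this quantity equals
\[
\int\Big[\big(|\partial v|^2+|\db v|^2\big)\log H+\frac{\big|\partial|v|^2\big|^2}{|v|^2+\varepsilon}\Big]\,dA_{\alpha+1}.
\]
The fraction is at most $(|\partial v|+|\db v|)^2\le c|\partial v|^2+c'|\db v|^2$. For $G=|\partial v|^2$ and for $G=|\db v|^2$, Jensen's inequality gives
\[
\int G\log H\,dA_{\alpha+1}\le\Ent_{\alpha+1}(G)+\int G\,dA_{\alpha+1}\cdot\log\int H\,dA_{\alpha+1},
\]
and the last logarithm tends to $\ell_t$.
\end{proof}

From now on $\alpha>1$ is fixed. In the induction we take $c$ slightly below $2$, so that the error $\ell_t$ is paid for entirely by the powers of $\bar z$.

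\begin{lemma}\label{l2}
Let $m_{jk}=2j+\big(2+\frac2{\alpha-1}\big)k$. For every $\beta\ge\alpha+1$ and every polynomial $v=\sum v_{jk}$, expanded in the basis $R^\beta_{jk}$,
\[
\Ent_\beta(|v|^2)\le\sum m_{jk}\|v_{jk}\|_\beta^2 .
\]
\end{lemma}

\begin{proof}
We use induction on the degree of $v$, for all $\beta$ simultaneously. For constants both sides vanish. Otherwise apply Lemma~\ref{l1}, with $\beta$ in place of $\alpha$ (also in $v_t$ and $\lambda_{jk}$), and with the conjugate exponents
\[
c=2-\frac1\alpha,\qquad c'=2+\frac1{\alpha-1}.
\]
Since $dA_{\beta+1}\le\frac{\beta}{\beta-1}\,dA_\beta$, we have $\ell_t\le\frac1{\beta-1}\le\frac1\alpha$. Hence
\[
m_{j-1,k}+c+\ell_t\le m_{jk},\qquad m_{j,k-1}+c'+\ell_t\le m_{jk}.
\]
By \eqref{shift}, $\partial v_{jk}$ and $\db v_{jk}$ are the components of $\partial v$ and $\db v$ with indices $(j-1,k)$ and $(j,k-1)$ in the basis for $\beta+1$. So the induction hypothesis for $\partial v_t$ and $\db v_t$, followed by \eqref{form}, gives
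\begin{align*}
-\frac d{dt}\Ent_\beta(|v_t|^2)
&\le\frac2\beta\sum m_{jk}\,e^{-2\lambda_{jk}t}\big(\|\partial v_{jk}\|^2_{\beta+1}+\|\db v_{jk}\|_{\beta+1}^2\big)\\
&=\sum m_{jk}\,2\lambda_{jk}e^{-2\lambda_{jk}t}\,\|v_{jk}\|_\beta^2 .
\end{align*}
Now integrate over $0<t<\infty$.
\end{proof}

One more step of the same kind takes us from $\alpha+1$ down to $\alpha$. This time subharmonicity removes the error $\ell_t$.

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $u$ be a polynomial with $u>0$ and $\Delta u\ge0$ on $\overline\D$, and let $u_t=e^{tL_\alpha}u$. Then $u_t\ge0$ and $\Delta u_t\ge0$. Indeed,
\[
(\alpha-1)\Delta L_\alpha=\big((\alpha+1)L_{\alpha+2}-2\alpha\big)\Delta,
\]
so each of $\psi=u_t$ and $\psi=\Delta u_t$ solves an equation $\partial_t\psi=b_1w\Delta\psi-b_2E\psi-b_3\psi$ with constants $b_i\ge0$. If $\psi$ took a negative value, then for some $\varepsilon,T>0$ the function $\psi+\varepsilon t$ would have a negative minimum on $\overline\D\times[0,T]$, attained at a time $t>0$. At that point $\psi<0$, $w\Delta\psi\ge0$ and $E\psi\le0$, whether or not $|z|=1$. This gives $\partial_t(\psi+\varepsilon t)>0$, which is impossible.

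Thus $u_t^2$ is subharmonic, and its circular means increase with $|z|$. The density $dA_{\alpha+1}/dA_\alpha$ decreases with $|z|$, so $\ell_t\le0$. Apply Lemma~\ref{l1} with $c=c'=2$, noting that $|\db u_t|=|\partial u_t|$, and then apply Lemma~\ref{l2} to $\partial u_t$:
\begin{align*}
-\frac d{dt}\Ent_\alpha(u_t^2)
&\le\frac4\alpha\Big(\Ent_{\alpha+1}(|\partial u_t|^2)+2\|\partial u_t\|_{\alpha+1}^2\Big)\\
&\le\frac4\alpha\sum_{j\ge1,\;k\ge0}m_{jk}\,e^{-2\lambda_{jk}t}\,\|\partial u_{jk}\|_{\alpha+1}^2 .
\end{align*}
For $j\ge1$ we have $m_{jk}\le2\lambda_{jk}$, so integration in $t$ yields
\begin{equation}\label{lsi}
\Ent_\alpha(u^2)\le\frac4\alpha\|\partial u\|_{\alpha+1}^2 .
\end{equation}

The function $u=\sqrt g$ is smooth, positive and subharmonic. It also satisfies \eqref{lsi}: approximate it in $C^2(\overline\D)$ by real polynomials, and add small multiples of $|z|^2$ to make them subharmonic. Finally, $\partial\db\log g\ge0$ means that $\partial\db g\ge|\partial g|^2/g=4|\partial u|^2$, and $\langle L_\alpha g,1\rangle_\alpha=0$ by \eqref{form}. Therefore
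\[
\frac12\int Eg\,dA_\alpha=\frac1\alpha\int\partial\db g\,dA_{\alpha+1}\ge\frac4\alpha\|\partial u\|_{\alpha+1}^2\ge\Ent_\alpha(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Integral means increase with the radius, so we may take $r^2=p/q$. Replacing $f$ by $f(\rho\,\cdot)$ and letting $\rho\uparrow1$ at the end, we may also assume that $f$ is analytic near $\overline\D$. For $\varepsilon>0$ and $p\le s\le q$ put
\[
g_s(z)=\Big(\big|f\big(\sqrt{p/s}\,z\big)\big|^2+\varepsilon\Big)^{s/2}.
\]
Then $\log g_s$ is smooth and subharmonic, and $s\,\partial_sg_s=g_s\log g_s-\frac12Eg_s$. By Theorem~\ref{t2},
\[
\frac d{ds}\Big(\frac1s\log\int g_s\,dA_\alpha\Big)
=\frac{\Ent_\alpha(g_s)-\frac12\int Eg_s\,dA_\alpha}{s^2\int g_s\,dA_\alpha}\le0 .
\]
Compare $s=q$ with $s=p$, and let $\varepsilon\downarrow0$.
\end{proof}

\textbf{Remark}. For $p\le2\le q$ the induction can be run on $f$ itself, and then the whole proof takes a few lines. Let $f$ be a nonconstant analytic polynomial, $f_s(z)=f(\sqrt s\,z)$ and $h_s(z)=f'(\sqrt s\,z)$. For every $p>0$, the Hardy--Stein identity (Green's formula for $|f|^p$) gives
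\[
\frac d{ds}\|f_s\|_{p,\alpha}^2=\frac p{2\alpha}\|f_s\|_{p,\alpha}^{2-p}\int|f_s|^{p-2}|h_s|^2\,dA_{\alpha+1}.
\]
By H\"older's inequality and $\|f_s\|_{p,\alpha+1}\le\|f_s\|_{p,\alpha}$, the right side is at least $\frac p{2\alpha}\|h_s\|^2_{p,\alpha+1}$ if $p\le2$, and at most this if $p\ge2$. So for $p\le2\le q$ and $r^2=p/q$, the induction hypothesis for $h_s$ and $\alpha+1$ yields
\[
\frac d{ds}\|f_{r^2s}\|_{q,\alpha}^2\le\frac p{2\alpha}\|h_{r^2s}\|_{q,\alpha+1}^2\le\frac p{2\alpha}\|h_s\|_{p,\alpha+1}^2\le\frac d{ds}\|f_s\|_{p,\alpha}^2 .
\]
Integration over $0<s<1$ and approximation give \eqref{main}. Applied to $f^{p/2}$ with the exponents $2$ and $2q/p$, this also covers all $p<q$ for zero-free $f$. The heat flow is needed only to deal with zeros at the other exponents.

\end{document}
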